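\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{X}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[On the fundamental solution for the time-periodic NLS]
{On the asymptotics of the fundamental solution associated with the time-periodic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

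\begin{abstract}
The $t$-part of the Lax pair of the nonlinear Schr\"odinger equation is a $2\times2$ system that is quadratic in the spectral parameter $\lambda$. Its spectral theory, developed by Lenells and Quirchmayr, rests on their theorem on the behavior of the fundamental solution for large $|\lambda|$. We give a short proof of this theorem. Differentiating the system once produces a linear Schr\"odinger equation with energy $4\lambda^4$ and a potential of order $|\lambda|$, to which Gronwall's lemma applies directly. The resulting bounds hold for all complex $\lambda$ and are linear in the norm of the potential on bounded sets. As an application, we obtain the analytic arcs joining the periodic eigenvalues of small potentials without any infinite-dimensional analysis.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
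\I u_t+u_{xx}-2\sigma|u|^2u=0,\qquad \sigma=\pm1,
\end{equation}
has a Lax pair consisting of one linear system in $x$ and one in $t$ \cite{ZS}. For solutions that are periodic in $x$, the spectral theory of the first system leads to Birkhoff coordinates \cite{GK,KLTZ}. For solutions that are periodic in $t$, the relevant system is the second one,
\begin{equation}\label{tlax}
\phi_t+2\I\lambda^2\sigma_3\phi=V\phi,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
V=\begin{pmatrix}-\I\psi^1\psi^2&2\lambda\psi^1+\I\psi^3\\
2\lambda\psi^2-\I\psi^4&\I\psi^1\psi^2\end{pmatrix}.
\end{equation}
Here $\lambda\in\C$, and $\psi=(\psi^1,\psi^2,\psi^3,\psi^4)$ stands for $(u,\sigma\bar u,u_x,\sigma\bar u_x)$ at a fixed $x$. The four components are treated as independent functions of $t$.

The system \eqref{tlax} with periodic $\psi$ occurs in boundary value problems for \eqref{nls}, see \cite{LF}, and was studied systematically by Lenells and Quirchmayr \cite{LQ}. Their main theorem \cite[Theorem 2.7]{LQ} compares the fundamental solution $M$ of \eqref{tlax} with $E_\lambda(t)\coloneqq\e^{-2\I\lambda^2\sigma_3t}$. With a dot denoting $\partial_\lambda$, it states that
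\begin{equation}\label{LQthm}
M=E_\lambda+\mathcal O\big(|\lambda|^{-1}\e^{2|\Im(\lambda^2)|t}\big),\qquad
\dot M=\dot E_\lambda+\mathcal O\big(\e^{2|\Im(\lambda^2)|t}\big)
\end{equation}
as $|\lambda|\to\infty$, uniformly for $t\in[0,1]$ and for $\psi$ in bounded subsets of $H^1([0,1],\C)^4$. The localization of the Dirichlet, Neumann and periodic spectra in \cite{LQ} is derived from these estimates.

The purpose of this note is to give a short proof of \eqref{LQthm}. The difficulty is that $V$ grows like $|\lambda|$, so that Gronwall's lemma applied to \eqref{tlax} loses a factor $\e^{C|\lambda|}$. We remove it by differentiating the equation. This gives
\[
M_{tt}+4\lambda^4M=QM,
\]
where $Q$ turns out to have degree at most one in $\lambda$. Solving with the operator $\partial_t^2+4\lambda^4$ gains a factor $|\lambda|^{-2}$, so the right-hand side is a perturbation of relative size $|\lambda|^{-1}$.

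\subsection{Comparison with earlier work}
The only earlier proof of \eqref{LQthm} that we know of is the one in \cite{LQ}. Our argument relates to it, and to other work, as follows.
\begin{enumerate}[$-$]
\item
The proof in \cite{LQ} adapts the method of \cite[Chapter 6]{CL}. It builds an approximate solution from five coefficient matrices of a formal expansion, inverts part of it by a Neumann series, and estimates the columns of two renormalizations of $M$ in two pairs of quadrants. This takes eight lemmas. None of these steps is needed here. We do keep the idea of \cite{LQ} of passing from $M$ to $\dot M$ by Cauchy's inequality. The cancellation that lowers the degree of $Q$ also appears there, as a relation between the coefficients of the expansion.
\item
For the Kaup--Newell problem, which is also quadratic in $\lambda$, a standard approach is to reduce it to a Zakharov--Shabat system by a $\lambda$-dependent gauge transformation, analyze that system, and transform back; see \cite[Section 2]{PS} and \cite[Section 2.2]{BP}. Our proof makes no change of unknown and uses no result on Zakharov--Shabat systems.
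\item
Our tools are classical. Squaring a Dirac operator to obtain a Schr\"odinger operator is a familiar device \cite{T}, and the integral equation below is the usual one of Sturm--Liouville theory \cite[Chapter 1]{PT}. Our contribution is the observation that they suffice for \eqref{tlax}. In particular, Gronwall's lemma, which is used for the $x$-part in \cite{GK} and whose applicability to the $t$-part was doubted in \cite[Section 1.1]{LQ}, does apply after one differentiation.
\item
The conclusion is somewhat stronger than \eqref{LQthm}: our bounds hold for every $\lambda\in\C$ and tend to zero with $\psi$.
\end{enumerate}

\subsection{Outline of the paper}
The proof of \eqref{LQthm} is the proof of Theorem \ref{main} in Section \ref{sec2}. Everything after it is an application. Corollary \ref{cor} gives the second term in the asymptotics of the discriminant, and Section \ref{sec3} uses the stronger bounds to shorten the construction of spectral arcs in \cite[Section 4]{LQ}. No result of \cite{LQ} is used in the proofs. Statement numbers in \cite{LQ} refer to the arXiv version.

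\section{Fundamental solution}\label{sec2}

\subsection{Framework}
Let $\LL_1\coloneqq H^1([0,1],\C)^4$, with norm given by
\[
\|\psi\|^2=\sum_{j=1}^4\int_0^1\big(|\psi^j|^2+|\psi^j_t|^2\big)\dd t.
\]
Periodicity is not assumed. The components of $\psi\in\LL_1$ are absolutely continuous, and
\begin{equation}\label{sob}
\max_{0\le t\le1}|\psi^j(t)|\le2\|\psi\|,\qquad \int_0^1|\psi^j_t|\dd t\le\|\psi\|.
\end{equation}
For matrices, $|\cdot|$ is the Euclidean operator norm. The fundamental solution $M=M(t,\lambda,\psi)$ is defined by
\begin{equation}\label{fund}
M_t=AM,\qquad M(0)=\id,\qquad\text{where}\quad A\coloneqq V-2\I\lambda^2\sigma_3.
\end{equation}
Since $A$ is continuous in $t$ and polynomial in $\lambda$, this linear problem has a unique solution on $[0,1]$, which is $C^1$ in $t$ and entire in $\lambda$ \cite[Chapter 1]{CL}. For $\psi=0$ the solution is $E_\lambda$.

\subsection{Leading order asymptotics}
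We abbreviate $\br\lambda\coloneqq1+|\lambda|$. The following theorem contains \eqref{LQthm}.

\begin{theorem}[Estimates for $M$ and $\dot M$]\label{main}
For each $r>0$ there is a constant $C>0$ such that
\begin{align}
|M(t,\lambda,\psi)-E_\lambda(t)|&\le C\|\psi\|\,\br\lambda^{-1}\,\e^{2|\Im(\lambda^2)|t},\label{est1}\\
|\dot M(t,\lambda,\psi)-\dot E_\lambda(t)|&\le C\|\psi\|\,\e^{2|\Im(\lambda^2)|t}\label{est2}
\end{align}
for all $t\in[0,1]$, all $\lambda\in\C$ and all $\psi\in\LL_1$ with $\|\psi\|\le r$.
\end{theorem}

\begin{proof}
Put $\theta\coloneqq2\lambda^2$ and $\kappa\coloneqq|\Im\theta|$. As $A$ is traceless, its square is scalar:
\[
A^2=\big[(2\lambda\psi^1+\I\psi^3)(2\lambda\psi^2-\I\psi^4)-(2\lambda^2+\psi^1\psi^2)^2\big]\id.
\]
The two terms $4\lambda^2\psi^1\psi^2$ cancel. The function $M_t=AM$ is absolutely continuous with derivative $(V_t+A^2)M$. Hence, almost everywhere,
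\begin{equation}\label{second}
M_{tt}+\theta^2M=QM,\qquad
Q\coloneqq V_t+\big[2\I\lambda(\psi^2\psi^3-\psi^1\psi^4)+\psi^3\psi^4-(\psi^1\psi^2)^2\big]\id.
\end{equation}
Now $\partial_t^2+\theta^2$ annihilates $E_\lambda$, and at $t=0$ the difference $M-E_\lambda$ has value $0$ and derivative $V(0)$. Variation of constants gives
\begin{equation}\label{volt}
M(t)-E_\lambda(t)=S(t)V(0)+\int_0^tS(t-s)Q(s)M(s)\dd s,
\end{equation}
where $S(t)\coloneqq\int_0^t\cos\theta s\dd s$, which equals $\theta^{-1}\sin\theta t$ for $\theta\neq0$. These two expressions show that
\[
|S(t)|\le\min(1,|\theta|^{-1})\,\e^{\kappa t}\le4\br\lambda^{-2}\e^{\kappa t}.
\]
Every term in the entries of $V$ and $Q$ has degree at most one in $\lambda$ and contains at least one component of $\psi$, and at most one of its factors is differentiated. By \eqref{sob}, there is therefore a constant $c=c(r)$ with
\[
|V(0)|+\int_0^1|Q(s)|\dd s\le c\|\psi\|\br\lambda.
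\]
Let $m(t)\coloneqq\e^{-\kappa t}|M(t)-E_\lambda(t)|$ and $\varepsilon\coloneqq4c\|\psi\|\br\lambda^{-1}$. Since $|M(s)|\le\e^{\kappa s}(1+m(s))$, equation \eqref{volt} yields
\[
m(t)\le\varepsilon+\int_0^t4\br\lambda^{-2}|Q(s)|\,m(s)\dd s.
\]
By Gronwall's lemma, $m(t)\le\varepsilon\e^{\varepsilon}\le\varepsilon\e^{4cr}$. This is \eqref{est1}.

On the circle $|\mu-\lambda|=\br\lambda^{-1}$ we have $|\mu^2-\lambda^2|\le2$ and $\br\mu\ge\br\lambda/2$. So \eqref{est1} bounds the entire function $\mu\mapsto M(t,\mu,\psi)-E_\mu(t)$ on this circle by $2\e^4C\|\psi\|\br\lambda^{-1}\e^{\kappa t}$. Cauchy's inequality gives \eqref{est2}, after $C$ is replaced by $2\e^4C$.
\end{proof}

The approximate solution of \cite{LQ} is used there once more, in the proof of Lemma 4.8, to find the second term of the \emph{discriminant} $\Delta(\lambda,\psi)\coloneqq\tr M(1,\lambda,\psi)$. This term can also be read off from \eqref{volt}.

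\begin{corollary}\label{cor}
Let $b\coloneqq\psi^1\psi^4-\psi^2\psi^3$. As $|\lambda|\to\infty$, uniformly on bounded subsets of $\LL_1$,
\[
\Delta(\lambda,\psi)=2\cos2\lambda^2-\frac{\I\sin2\lambda^2}{\lambda}\int_0^1b\dd t
+\mathcal O\big(|\lambda|^{-2}\e^{2|\Im(\lambda^2)|}\big).
\]
\end{corollary}

\begin{proof}
Take $t=1$ in \eqref{volt}. In the integral, replace $M$ by $E_\lambda$ and drop the part of $Q$ that is independent of $\lambda$. Each change costs $\mathcal O(|\lambda|^{-2}\e^\kappa)$. What remains of $Q$ is $-2\I\lambda b\,\id$ plus an off-diagonal matrix. Since $E_\lambda$ is diagonal and $\tr V(0)=0$, taking traces gives
\[
\Delta=2\cos\theta-\frac{\I}{\lambda}\int_0^12\sin(\theta(1-s))\cos(\theta s)\,b(s)\dd s
+\mathcal O\big(|\lambda|^{-2}\e^\kappa\big).
\]
Here $2\sin(\theta(1-s))\cos(\theta s)=\sin\theta+\sin(\theta(1-2s))$. An integration by parts shows that the second summand contributes $\mathcal O(|\theta|^{-1}\e^\kappa)$ to the integral.
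\end{proof}

\section{Potentials of real and imaginary type}\label{sec3}
\noindent
A potential is of \emph{real type} ($\sigma=1$) or \emph{imaginary type} ($\sigma=-1$) if $\psi^2=\sigma\overline{\psi^1}$ and $\psi^4=\sigma\overline{\psi^3}$. In either case $A(\bar\lambda)=J\overline{A(\lambda)}J^{-1}$ with $J=\left(\begin{smallmatrix}0&1\\ \sigma&0\end{smallmatrix}\right)$. By uniqueness in \eqref{fund}, $M$ has the same symmetry, and so
\begin{equation}\label{symm}
\Delta(\bar\lambda,\psi)=\overline{\Delta(\lambda,\psi)}.
\end{equation}
The \emph{periodic eigenvalues} are the zeros of $\Delta^2-4$. For $n\in\Z\setminus\{0\}$ and $0<\rho\le1/4$, we set $\lambda_n\coloneqq\sgn(n)\sqrt{|n|\pi/2}$, $\delta_n\coloneqq\rho/(4|\lambda_n|)$ and
\begin{align*}
D_n&\coloneqq\big\{\lambda\in\C\colon \big|2\lambda^2-|n|\pi\big|<\pi/4,\ n\Re\lambda>0\big\},\\
R_n&\coloneqq\big\{\lambda\in\C\colon|\Re\lambda-\lambda_n|<\delta_n,\ |\Im\lambda|<\delta_n\big\}\subseteq D_n.
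\end{align*}

The next result is due to Lenells and Quirchmayr \cite[Theorems 4.4 and 4.5]{LQ}, apart from the correction explained in Remark \ref{rem}. Their proof, modeled on \cite[Proposition 2.6]{KLTZ}, obtains uniformity in $n$ from an implicit function theorem in weighted sequence spaces. We borrow from these papers the division of $\Im\Delta$ by $\Im\lambda$, but take the uniformity from the factor $\|\psi\|$ in Theorem \ref{main}.

\begin{theorem}\label{arcs}
There is a $\rho\in(0,1/4]$ such that the following holds for every $n\neq0$ and every $\psi\in\LL_1$ of real or imaginary type with $\|\psi\|<\rho^3$.
\begin{enumerate}[\rm(1)]
\item
Counted with multiplicity, $D_n$ contains exactly one zero $\dot\lambda_n$ of $\dot\Delta$ and exactly two periodic eigenvalues $\lambda_n^\pm$. All three lie in $R_n$, and $\dot\lambda_n$ is real.
\item
There is an even real analytic function $g_n\colon(-\delta_n,\delta_n)\to\R$ with $g_n(0)=\dot\lambda_n$ such that
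\[
\{\lambda\in R_n\colon\Delta(\lambda,\psi)\in\R\}=(R_n\cap\R)\cup\gamma_n,\qquad
\gamma_n\coloneqq\{g_n(y)+\I y\colon|y|<\delta_n\}.
\]
\item
Either the $\lambda_n^\pm$ are real and $(-1)^n\Delta\ge2$ on the (possibly degenerate) interval $\gamma_n^*$ between them, or they are nonreal conjugate points of $\gamma_n$ and $-2\le\Delta\le2$ on the subarc $\gamma_n^*$ between them. In both cases $\dot\lambda_n\in\gamma_n^*$, and $\Delta$ is strictly monotone on each component of $\gamma_n^*\setminus\{\dot\lambda_n\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
All implied constants are independent of $n$, $\psi$ and $\rho$. On $\overline{D_n}$, Theorem \ref{main} gives
\[
\Delta=2\cos2\lambda^2+\mathcal O(\rho^3),\qquad
\dot\Delta=-8\lambda\sin2\lambda^2+\mathcal O(\rho^3).
\]
On $\partial D_n$, both $|\lambda|$ and $|\sin2\lambda^2|$ have positive lower bounds independent of $n$. For small $\rho$, Rouch\'e's theorem therefore gives the numbers of zeros stated in (1).

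We now rescale by $\lambda=\lambda_n+\rho z/(4\lambda_n)$, so that $R_n$ corresponds to the square $\Sigma\coloneqq\{x+\I y\colon|x|,|y|<1\}$. For $|z|\le2$ we have $2\lambda^2=|n|\pi+\rho z+\rho^2z^2/(4\pi|n|)$ and $\lambda\in D_n$. Thus
\[
f(z)\coloneqq\rho^{-2}\big(2-(-1)^n\Delta(\lambda,\psi)\big)=z^2+h(z),\qquad h=\mathcal O(\rho).
\]
By Cauchy's inequalities, we can fix $\rho$ so small that $|h|,|h'|,|h''|<1$ on $\overline\Sigma$. Then $f$ has two zeros in $\Sigma$ by Rouch\'e's theorem, and they correspond to $\lambda_n^\pm$.

By \eqref{symm}, $f(\bar z)=\overline{f(z)}$. Hence
\[
\Im f(x+\I y)=y\,G(x,y),\qquad G(x,y)\coloneqq\int_0^1\Re f'(x+\I sy)\dd s,
\]
where $G$ is real analytic and even in $y$. On $\overline\Sigma$ we have $|G-2x|<1$ and $\partial_xG>1$. So for each $y\in(-1,1)$, the function $G(\cdot,y)$ has exactly one zero $g(y)$ in $(-1,1)$. The function $g$ is even, and it is real analytic by the implicit function theorem in two variables. Since $G(x,0)=f'(x)$, the real point $x_0\coloneqq g(0)$ corresponds to $\dot\lambda_n$. This proves (1) and (2).

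On $[-1,1]$, the function $f$ is strictly convex, has its minimum at $x_0$, and satisfies $f(\pm1)>0$. The function $\varphi(y)\coloneqq f(g(y)+\I y)$ is real and even. As $x_0$ is the only zero of $f'$ in $\Sigma$, we have $\varphi'(y)\neq0$ for $y\neq0$, while $\varphi''(0)=-f''(x_0)<0$. So $\varphi$ decreases strictly with $|y|$. If $f(x_0)\le0$, the two zeros of $f$ are real, the closed interval between them contains $x_0$, and $f\le0$ on it. If $f(x_0)>0$, they are not real, so they are conjugate points of the arc $x=g(y)$, and $0\le f<3$ on the subarc between them. Since $(-1)^n\Delta=2-\rho^2f$, this proves (3).
\end{proof}

\begin{remark}\label{rem}
In \cite[Theorem 4.5]{LQ}, the inclusion $\Delta(\gamma_n^*,\psi)\subseteq[-2,2]$ is stated in both cases of (3). It fails when $\gamma_n^*$ is a real interval of positive length, and this happens for arbitrarily small potentials. Indeed, let $\psi=(0,0,a\e^{-2\pi\I t},a\e^{2\pi\I t})$ with small $a>0$. Then $\e^{\I\pi\sigma_3t}M$ solves a system with constant coefficients, and
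\[
\Delta(\lambda,\psi)=-2\cos\sqrt{(2\lambda^2-\pi)^2-a^2}.
\]
Hence $\gamma_1^*=\{\lambda>0\colon|2\lambda^2-\pi|\le a\}$, and $\Delta(\lambda_1,\psi)=-2\cosh a<-2$.
\end{remark}

\end{document}
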